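\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}P}
\def\del{\partial}
\def\ep{\varepsilon}
\def\HH{{\mathscr H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Int}{int}

\begin{document}
\pagestyle{plain}

\title{Poisson commuting covers and asymptotics of Gutt-Hutchings capacities of non-toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a star-shaped domain $X\subset\C^n$ has a Poisson commuting cover by sets of displacement energies $e_1,\dots,e_N$, we show that its Gutt-Hutchings capacities satisfy the sharp inequality $c_k(X)\le \sum_j e_j+(k-1)\max_j e_j$. It follows that every involutive map with compact fibers has a fiber which meets $X$ and has displacement energy at least $\limsup_k c_k(X)/k$. We then prove that $\lim_k c_k(X)/k$ exists, and compute it, for two infinite-dimensional families of non-toric domains. One consists of all star-shaped domains in $\C^n$ preserved by an $(n-1)$-torus which fixes a monomial with positive exponents. The other consists of all Hopf invariant star-shaped domains in $\C^2$.
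\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, and equip $\C^n$ with the symplectic form $\omega=d\lambda_0$, where $\lambda_0=\frac12\sum_i(x_i\,dy_i-y_i\,dx_i)$. By a star-shaped domain we mean a compact neighborhood $X$ of the origin whose boundary is smooth and transverse to the radial vector field. Using $S^1$-equivariant symplectic homology, Gutt-Hutchings \cite{GH} attached to $X$ a sequence of capacities $c_k(X)$, $k\ge1$. Comparison with balls shows that this sequence grows linearly. It is an open problem whether
\[
c_\infty(X):=\lim_{k\to\infty}\frac{c_k(X)}{k}
\]
always exists.

Earlier work on this problem concerns toric domains $X_\Omega=\mu^{-1}(\Omega)$, where $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. The limit was considered for ellipsoids in \cite{CHLS}. For convex and concave toric domains it exists by the formulas of \cite{GH}, and it equals the Lagrangian capacity \cite{Pereira,FL}. Irie \cite{Irie} proposed a chain model for arbitrary star-shaped toric domains in $\C^2$, and showed that it would imply
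\begin{equation}\label{eq_toric}
c_\infty(X_\Omega)=\max_{x\in\Omega}\min_i x_i .
\end{equation}
Li-Zhang \cite{LZ} recently established such a model, and the formula \eqref{eq_toric}, in all dimensions for sheaf-theoretic capacities which conjecturally agree with $c_k$. They point out that the general problem remains open. The upper bound in \eqref{eq_toric} comes from placing $X_\Omega$ inside a union of cylinders, and this method depends on the torus symmetry.

The number $\min_i x_i$ is the displacement energy of the fiber $\mu^{-1}(x)$. The purpose of this paper is to show that displacement energy governs the upper bound in the absence of any symmetry, and to use this to go beyond toric domains. Suppose that $f_1,\dots,f_N$ are compactly supported Poisson commuting functions with no common zero on $X$, and let $e_j$ be the displacement energy of the support of $f_j$. We prove that
\begin{equation}\label{eq_main}
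c_k(X)\le e_1+\dots+e_N+(k-1)\max_j e_j\qquad(k\ge1).
\end{equation}
This is sharp for every $k$, and the slope in $k$ does not depend on $N$. There are three applications.
\begin{itemize}
\item Every involutive map on $\C^n$ with compact fibers has a fiber component which meets $X$ and has displacement energy at least $\limsup_k c_k(X)/k$ (Theorem \ref{thm_waist}). This is a sharp Euclidean counterpart of the non-displaceable fiber theorem of Entov-Polterovich \cite{EP}.
\item The limit $c_\infty(X)$ exists if $X$ is invariant under an $(n-1)$-torus which fixes a monomial $z_1^{\xi_1}\cdots z_n^{\xi_n}$ with all $\xi_i>0$ (Theorem \ref{thm_tall}). For the maximal torus of $SU(n)$, it is the largest area enclosed by a component of a symplectic reduction of $X$.
\item The limit exists for every $X\subset\C^2$ which is invariant under the Hopf action (Theorem \ref{thm_hopf}). Near the ball it is given by the median quasi-state on the two-sphere.
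\end{itemize}
We do not settle the existence of $c_\infty(X)$ for arbitrary star-shaped domains, nor for all actions of $(n-1)$-tori. The lower bounds in the last two applications use a result of Faisal-Li \cite{FL} on holomorphic disks. The inequality \eqref{eq_main} and the first application do not.

The proof of \eqref{eq_main} starts from the principle that displacement bounds torsion in filtered Floer homology. This goes back to the energy-capacity inequality (see \cite{HZ}), and our version is modeled on work of Usher \cite{Usher} and Varolgunes \cite{Var_thesis,Var}. Ginzburg-Shon \cite{GS} used displacement in the equivariant setting. Torsion exponents add up along a commuting cover, so a direct application gives only $c_k\le k\sum_j e_j$. To replace the sum by the maximum, we give the equivariant parameter the weight $\max_j e_j$. With respect to the resulting filtration each member of the cover is paid for once, and not once for each $k$.

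The paper is arranged as follows. In Section 2 we prove \eqref{eq_main}, together with a companion lower bound for domains obtained from an ellipsoid by removing small commuting pieces. In Section 3 we derive the three applications.

{\bf Conventions.}
Homology has coefficients in $\Q$. We write $B(t)=\{\pi|z|^2\le t\}$ and $Z_i(t)=\{\pi|z_i|^2\le t\}$. For an ellipsoid $E=\{\sum_i\pi|z_i|^2/a_i\le1\}$ we set $\tau(E):=(\sum_i1/a_i)^{-1}$. Since $c_k(E)$ is the $k$-th smallest positive multiple of the $a_i$, counted with repetition, $c_k(E)\ge k\tau(E)$ and $c_\infty(E)=\tau(E)$. The displacement energy $e(S)$ of a compact set $S$ is the infimum of $\|G\|:=\int_0^1(\max G_t-\min G_t)\,dt$ over compactly supported Hamiltonians $G$ whose time-one map sends $S$ off itself. It is invariant under Hamiltonian isotopy, and $e(S)\le t$ if $S\subset Z_i(t)$; see \cite{HZ}.

\section{A covering inequality}

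\subsection{Commuting chains}

We use a notion which is slightly more flexible than a commuting cover.

\begin{defn}
Let $X,Y\subset\C^n$ be compact. A \emph{commuting chain} from $X$ to $Y$ is a sequence $g_0\ge g_1\ge\dots\ge g_N$ of compactly supported smooth functions $\C^n\to[0,1]$ such that
\[
g_0|_X=1,\qquad \supp g_N\subset Y,\qquad \{g_{j-1},g_j\}=0\quad(1\le j\le N).
\]
Its \emph{energies} are the numbers $e_j:=e(\supp(g_{j-1}-g_j))$.
\end{defn}

\begin{thm}\label{thm_upper}
Let $X$ be a star-shaped domain which admits a commuting chain to the empty set with energies $e_1,\dots,e_N$. Then for every $k\ge1$
\[
c_k(X)\le\sum_j e_j+(k-1)\max_j e_j .
\]
\end{thm}

\begin{thm}\label{thm_lower}
Let $E$ be an ellipsoid and $Y$ a star-shaped domain. Suppose that there is a commuting chain from $E$ to $Y$ whose energies satisfy $\max_je_j<\tau(E)$. Then for every $k\ge1$
\[
c_k(Y)\ge k\,\tau(E)-\sum_j e_j .
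\]
\end{thm}

\begin{cor}\label{cor_cover}
Let $f_1,\dots,f_N\in C^\infty_c(\C^n)$ be pairwise Poisson commuting, with no common zero on a star-shaped domain $X$. Then \eqref{eq_main} holds with $e_j=e(\supp f_j)$.
\end{cor}
\begin{proof}
After composing the $f_j$ with a suitable function $\R\to[0,1]$ which vanishes at $0$, we may assume that $0\le f_j\le1$ and that the sets $\{f_j=1\}$ cover $X$. Then $g_j:=1-\prod_{i>j}(1-f_i)$ is a commuting chain from $X$ to $\emptyset$, and $g_{j-1}-g_j$ is supported in $\supp f_j$.
\end{proof}

\begin{rem}
Let $N\le n$ and $e_1,\dots,e_N>0$. Corollary \ref{cor_cover} applies, with functions of $\mu$, to any star-shaped domain in the interior of $Z_1(e_1)\cup\dots\cup Z_N(e_N)$. By \cite{GH} Theorem 1.14, the supremum of $c_k$ over the concave toric domains in this interior is exactly $\sum_je_j+(k-1)\max_je_j$. Thus no coefficient in \eqref{eq_main} can be improved.
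\end{rem}

\subsection{Floer complexes}

We collect the standard facts that we need. Let $\HH$ be the set of Hamiltonians $H\in C^\infty(S^1\times\C^n)$ which have the form $\frac\pi2|z|^2+c(t)$ outside a compact set. The action of a loop $\gamma$ is $\int\gamma^*\lambda_0-\int_0^1H_t(\gamma(t))\,dt$. For nondegenerate $H\in\HH$, let $(C(H),\del)$ be the Floer chain complex. For a chain $x$, let $\ell(x)$ be the largest action of an orbit which appears in $x$, with $\ell(0)=-\infty$. Then $\ell(\del x)\le\ell(x)$.

\smallskip
(F1) If $H\le H'$, there is a continuation map $C(H)\to C(H')$ which does not increase $\ell$. Let $C(H,H')$ be its mapping cone, with $\ell$ defined as the maximum over the two summands. If $\bar H\le\bar H'$ is another pair with $H\le\bar H$ and $H'\le\bar H'$, there is a chain map $C(H,H')\to C(\bar H,\bar H')$ which does not increase $\ell$. Such maps are canonical, and compatible with composition, up to homotopies which do not increase $\ell$. If $\bar H-H=\bar H'-H'=c(t)$, the map is the tautological identification, which lowers $\ell$ by $\int c$. These statements follow from the usual counts over cubes of monotone homotopies, as in \cite{Var}. The maximum principle applies because the slope at infinity is fixed.

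\smallskip
(F2) The action spectrum of any $H\in\HH$ is compact and nowhere dense. If $(H_s)_{0\le s\le1}$ is a nondecreasing path in $\HH$ and $a$ lies in the spectrum of no $H_s$, then continuation is an isomorphism on the homology of $\{\ell<a\}$; see \cite{Viterbo,BPS}.

\smallskip
(F3) When $H\in\HH$ is autonomous, $C(H)$ denotes the complex of a small nondegenerate perturbation. Let $v$ be a variable of degree $2$. Define $u$ on $C(H)[v]$ by $u(xv^j)=xv^{j-1}$ for $j\ge1$ and $u(x)=0$. The $S^1$-equivariant Floer complex is $C(H)[v]$ with a differential
\[
D=\del+\delta_1u+\delta_2u^2+\cdots;
\]
see \cite{BO,Gutt,GH}. For autonomous $H\le H'$, the continuation map $f_0$ extends to a chain map $f=\sum_{i\ge0} f_iu^i$. These maps are compatible with composition up to homotopies of the same form. None of the coefficients of these operators increases $\ell$. We set $\ell(\sum_jx_jv^j):=\max_j\ell(x_j)$.

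More precisely, the coefficients increase $\ell$ by at most an error which tends to zero with the size of the perturbations. Each argument below involves finitely many Hamiltonians and powers of $v$, and leaves room in its inequalities. We therefore suppress these errors.

\smallskip
(F4) Let $X\subset\Int B(R)$ be a star-shaped domain. Fix $Q=q(\pi|z|^2)\in\HH$, where $q=0$ on $[0,R]$ and $0<q'\le\frac12$ on $(R,\infty)$. We perturb $Q$ so that it has a single orbit $\eta$, of degree $n$ and action $0$. For autonomous $H\ge Q$, let $\eta_k(H)\in C(H)[v]$ be the image of $\eta v^{k-1}$. Let $\HH(X)$ be the set of autonomous $H\in\HH$ with $H\ge Q$ and $H|_X=0$.

Let $a,b>0$, where $a$ is not the period of a Reeb orbit on $\del X$. The direct limit over $\HH(X)$ of the equivariant homologies in the action window $[-b,a)$ is the $S^1$-equivariant symplectic homology of $X$ below $a$. In particular it is independent of $b$. This is seen with the cofinal family of staircase Hamiltonians used to define transfer morphisms \cite{Viterbo,Gutt,GH}, whose orbits of action at least $-b$ lie in $X$ or near $\del X$. The same holds for the subcomplexes of bounded degree in $v$.

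The cycles $\eta_k(H)$ represent the class $[X]\otimes[\CP^{k-1}]$ of constant loops. By the exact sequence which defines the map $\delta$ of \cite{GH}, $c_k(X)$ is the infimum of those $a$ for which this class vanishes below $a$. We obtain the following two statements.
\begin{itemize}
\item[(i):] If $\eta_k(H)=Dy+z$ for some $H\in\HH(X)$, with $\ell(y)\le a$, $a>0$ and $\ell(z)<-1$, then $c_k(X)\le a$.
\item[(ii):] If $c_k(X)<a$, then there is an integer $d\ge0$ with the following property. For every $b>0$ there are $H\in\HH(X)$ and chains $y,z$ of degree at most $d$ in $v$, such that $\eta_k(H)=Dy+z$, $\ell(y)<a$ and $\ell(z)<-b$.
\end{itemize}

\smallskip
(F5) Let $E$ be an ellipsoid with rationally independent $a_i$, and let $H\in\HH(E)$ be a staircase Hamiltonian. The generators of $C(H)$ with action at least $-1$ are the minimum, of degree $n$ and action $0$, and pairs of degrees $n+2i-1$ and $n+2i$ whose action is at least $c_i(E)$, where $i\ge1$. Hence such a generator of degree $n+2i$ has $i\ge0$ and action at least $i\,\tau(E)$.

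\subsection{Displacement and mapping cones}

Let us call a filtered complex \emph{$e$-acyclic} if every cycle $x$ is the boundary of some $y$ with $\ell(y)\le\ell(x)+e$.

\begin{lem}\label{lem_displace}
Let $F\le F'$ be Poisson commuting smooth functions on $\C^n$, equal to the same constant outside a compact subset of $\Int B(R)$. Suppose that $S:=\supp(F'-F)$ is displaced by a Hamiltonian $G$ supported in $\Int B(R)$, and that $\|G\|<e$. Then $C(Q+F,Q+F')$ is $e$-acyclic for all sufficiently small perturbations.
\end{lem}
\begin{proof}
Take a small $\delta>0$. Reparametrizing time, we may assume that $G_t=0$ unless $t\in(0,\delta)$. This changes neither $\|G\|$ nor the time-one map $\psi$. Choose $\chi:S^1\to\R_{\ge0}$ which vanishes on $[0,\delta]$ and satisfies $\int\chi=1$ and $\int|\chi-1|<3\delta$. Consider the nondecreasing path in $\HH$
\[
L_s:=Q+G+\chi(t)F_s,\qquad F_s:=(1-s)F+sF'\quad(0\le s\le1).
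\]

We claim that the one-periodic orbits of $L_s$ and their actions do not depend on $s$. There are no orbits outside $B(R)$. On $B(R)$ the time-one map of $L_s$ is $\varphi_s\circ\psi$, where $\varphi_s$ is the time-one map of $F_s$. Since $\{F_s,F'-F\}=0$, the flow of $F_s$ preserves $S$. Let $\varphi_s(\psi(x))=x$. If $\psi(x)\in S$, then $x\in S$, which contradicts $\psi(S)\cap S=\emptyset$. Thus the $F_s$-trajectory of $\psi(x)$ stays in $\C^n\setminus S$, where all the functions $F_s$ coincide. This proves the claim.

Fix $\ep>0$. By the claim and (F2), for sufficiently small perturbations every interval of length $\ep$ contains a number $a$ for which the subcomplex $\{\ell<a\}$ of $C(L_0,L_1)$ is acyclic. Hence $C(L_0,L_1)$ is $\ep$-acyclic.

Put $H=Q+F$ and $H'=Q+F'$. If $\delta$ and $\ep$ are small, there are smooth functions $c_\pm(t)$ with $\int(c_+-c_-)<e-\ep$ and
\[
H+c_-<L_0<H+c_+,\qquad H'+c_-<L_1<H'+c_+ .
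\]
Indeed, it suffices that $c_+$ slightly exceed $\max G_t+|\chi-1|\max(|F|+|F'|)$, and similarly for $c_-$. These inequalities persist under small perturbations. By (F1), the tautological identification of the two outer complexes in
\[
C(H+c_-,H'+c_-)\longrightarrow C(L_0,L_1)\longrightarrow C(H+c_+,H'+c_+)
\]
agrees with the composition, up to a homotopy which does not increase $\ell$.

A cycle $x\in C(H,H')$ has level $\ell(x)-\int c_-$ in the left complex. Its image in the middle complex bounds at level at most $\ell(x)-\int c_-+\ep$. Therefore $x$ bounds at that level in the right complex. In $C(H,H')$ this is the level $\ell(x)+\int(c_+-c_-)+\ep<\ell(x)+e$.
\end{proof}

\subsection{A weighted filtration}

For $r>0$ we define
\[
\ell_r\Big(\sum_jx_jv^j\Big):=\max_j\big(\ell(x_j)+jr\big).
\]
Then $\ell\le\ell_r$, and the operators in (F3) do not increase $\ell_r$. In particular $\ell_r(\eta_k(H))\le(k-1)r$. The cycle $\eta_k(H)$ is well defined up to the boundary of a chain which obeys the same bound.

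\begin{lem}\label{lem_weight}
Let $(C,\Delta_0)$ be $e$-acyclic. Let $\Delta=\sum_{i\ge0}\Delta_iu^i$ be a differential on $C[v]$ such that no $\Delta_i$ increases $\ell$. If $r\ge e$, then $(C[v],\Delta)$ is $e$-acyclic with respect to $\ell_r$.
\end{lem}
\begin{proof}
Let $x=\sum_{j\le p}x_jv^j$ be a cycle. Then $\Delta_0x_p=0$, so $x_p=\Delta_0y_p$ with $\ell(y_p)\le\ell(x_p)+e$. Thus $\ell_r(y_pv^p)\le\ell_r(x)+e$. For $1\le i\le p$ we have
\[
\ell_r(\Delta_i(y_p)v^{p-i})\le\ell(x_p)+e+(p-1)r\le\ell_r(x).
\]
Hence $x-\Delta(y_pv^p)$ is a cycle of degree less than $p$ in $v$, and its level $\ell_r$ is at most that of $x$. The lemma follows by induction on $p$.
\end{proof}

Now fix a commuting chain $g_0,\dots,g_N$ and numbers $e'_j>e_j$. Set $e:=\sum_je_j'$, and let $r\ge\max_je'_j$. For each $j$ choose $G^j$ which displaces $\supp(g_{j-1}-g_j)$ and satisfies $\|G^j\|<e_j'$. Take $R$ so large that $\Int B(R)$ contains the domains under consideration and the supports of all $g_j$ and $G^j$. For $M>0$ define
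\[
H_j:=Q+M(1-g_j),\qquad\text{so that}\qquad Q\le H_0\le H_1\le\dots\le H_N .
\]

\begin{prop}\label{prop_pullback}
Let $\alpha,\beta\in\R$ satisfy $\alpha\ge(k-1)r$ and $\alpha\ge\beta+e$. Suppose that
\[
\eta_k(H_N)=Dy+z,\qquad\ell_r(y)\le\alpha,\qquad\ell_r(z)\le\beta .
\]
Then there are chains $y',z'$ such that
\[
\eta_k(H_0)=Dy'+z',\qquad\ell_r(y')\le\alpha+e,\qquad\ell_r(z')\le\beta+e .
\]
\end{prop}
\begin{proof}
Since $\alpha\ge(k-1)r$, we may use the representatives $x_j=\eta_k(H_j)$ obtained by successive continuation. Let $s_j:=\sum_{i>j}e'_i$. We show by downward induction on $j$ that
\[
x_j=Dy_j+z_j,\qquad\ell_r(y_j)\le\alpha+s_j,\qquad\ell_r(z_j)\le\beta+s_j .
\]
For $j=N$ this is the hypothesis. Assume it for some $j\ge1$, and let $f:C(H_{j-1})[v]\to C(H_j)[v]$ be the continuation map. Its cone has the differential $(x,y)\mapsto(-Dx,f(x)+Dy)$. By Lemmas \ref{lem_displace} and \ref{lem_weight}, this cone is $e'_j$-acyclic with respect to $\ell_r$.

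The pair $(0,z_j)$ is a cycle in the cone. Hence $z_j=f(z_{j-1})+Dw$, where $z_{j-1}$ is a cycle and
\[
\ell_r(z_{j-1}),\ \ell_r(w)\le\beta+s_{j-1}\le\alpha .
\]
It follows that $(x_{j-1}-z_{j-1},-y_j-w)$ is a cycle in the cone, of level at most $\alpha+s_j$. It bounds at level at most $\alpha+s_{j-1}$. The first component of this relation reads $x_{j-1}-z_{j-1}=Dy_{j-1}$ with $\ell_r(y_{j-1})\le\alpha+s_{j-1}$.
\end{proof}

\subsection{Proofs of the two inequalities}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Take $r=\max_je'_j$ and $M>(k-1)r+e+1$. Since $g_N=0$, we have $H_N=Q+M$, whose only orbit has action $-M$. Thus $\ell_r(\eta_k(H_N))\le(k-1)r-M$. Apply Proposition \ref{prop_pullback} with $y=0$, $\alpha=(k-1)r$ and $\beta=\alpha-M$. We get
\[
\eta_k(H_0)=Dy'+z',\qquad\ell(y')\le(k-1)r+e,\qquad\ell(z')<-1 .
\]
Since $H_0\in\HH(X)$, (F4) (i) gives $c_k(X)\le(k-1)r+e$. Now let $e'_j\to e_j$.
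\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
A chain from $E$ is also a chain from any smaller ellipsoid. Shrinking $E$ slightly, we may assume that the $a_i$ are rationally independent. Choose $e_j'$ and $r$ with $\max_je'_j\le r<\tau(E)$. It suffices to prove $c_k(Y)\ge kr-e$, since we can then let $e_j'\to e_j$ and $r\to\tau(E)$.

Suppose on the contrary that $c_k(Y)<a<kr-e$. Take $d$ as in (F4) (ii), and apply that statement with $b=(d+1)r$. We obtain $H\in\HH(Y)$ and a relation $\eta_k(H)=Dy+z$.

Let $m>k$, and put
\[
y^*:=yv^{m-k},\qquad z^*:=\eta_m(H)-Dy^* .
\]
Since $u$ commutes with $D$ and with continuation maps, $u^{m-k}z^*=z$. Thus $z^*=zv^{m-k}+w$, where $w$ has degree less than $m-k$ in $v$. Moreover $\ell(w)\le\ell(z^*)<a$. Using $\ell(z)<-b$ and $a<kr$, we find
\[
\ell_r(y^*)\le\alpha:=(m+d)r,\qquad\ell_r(z^*)\le\beta:=a+(m-k-1)r .
\]
Note that $\beta+e<(m-1)r\le\alpha$.

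The function $H-Q$ is bounded and vanishes on $Y\supset\supp g_N$. Hence $H\le H_N$ when $M$ is large. We push the relation $\eta_m(H)=Dy^*+z^*$ forward to $H_N$ and apply Proposition \ref{prop_pullback}. We then push the result forward to a staircase Hamiltonian $H'\in\HH(E)$ with $H'\ge H_0$. This gives
\[
\eta_m(H')=Dy'+z',\qquad\ell_r(y')\le(m+d)r+e,\qquad\ell_r(z')<(m-1)r .
\]
We may assume that $z'$ is homogeneous of degree $n+2(m-1)$.

Let $xv^j$ be a generator of this degree whose action is at least $-1$. Then $x$ has degree $n+2i$ with $i+j=m-1$, and (F5) gives
\[
\ell_r(xv^j)\ge i\,\tau(E)+jr\ge(m-1)r .
\]
So no such generator appears in $z'$, that is, $\ell(z')<-1$. By (F4) (i), $c_m(E)\le(m+d)r+e$. Here $d$ and $e$ are independent of $m$. For large $m$ this contradicts $c_m(E)\ge m\,\tau(E)$.
\end{proof}

\section{Asymptotics of capacities}

\subsection{Involutive maps}

A smooth map $\Phi$ from an open subset of $\C^n$ to $\R^p$ is \emph{involutive} if its components Poisson commute. We call a connected component of a fiber of $\Phi$ a \emph{leaf}.

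\begin{lem}\label{lem_leaves}
Let $\Phi:W\to\R^p$ be involutive with compact fibers, and let $Z\subset W$ be compact. Suppose that every leaf which meets $Z$ has displacement energy less than $r$. Then there are $f_1,\dots,f_N\in C^\infty_c(W,[0,1])$, each of which is locally a function of $\Phi$, such that $e(\supp f_j)<r$ and $Z\subset\bigcup_j\{f_j=1\}$. In particular the $f_j$ commute with each other and with the components of $\Phi$.
\end{lem}
\begin{proof}
Let $F$ be the leaf through $z\in Z$. It has an open neighborhood $V$, with compact closure in $W$, such that $e(\bar V)<r$. A component of a compact metric space is the intersection of the open and closed subsets which contain it. Hence we can shrink $V$ so that $\del V$ misses the fiber through $z$.

Choose $\kappa\in C^\infty_c(\R^p,[0,1])$ which equals $1$ near $\Phi(z)$ and vanishes near $\Phi(\del V)$. Extend $\kappa\circ\Phi|_V$ by zero. This function is smooth, is supported in $V$, and equals $1$ near $z$. By compactness of $Z$, finitely many such functions suffice.
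\end{proof}

\begin{thm}\label{thm_waist}
Let $X$ be a star-shaped domain, and let $\Phi:\C^n\to\R^p$ be involutive with compact fibers. Then some leaf $F$ satisfies
\[
F\cap X\ne\emptyset,\qquad e(F)\ge\limsup_{k\to\infty}\frac{c_k(X)}k .
\]
\end{thm}
\begin{proof}
Let $r$ be the upper limit, and suppose that no such leaf exists. Lemma \ref{lem_leaves} and Corollary \ref{cor_cover} then give $r\le\max_je(\supp f_j)<r$, which is absurd.
\end{proof}

For example, every such $\Phi$ has a leaf which meets a given ellipsoid $E$ and has displacement energy at least $\tau(E)$. The moment map $\mu$ shows that this constant is optimal.

\subsection{Lower bounds from Lagrangian tori}

We quote the following result. It is established in \cite{FL} Section 2, in the course of proving the upper bound for the Lagrangian capacity.

\begin{thm}[Faisal-Li]\label{thm_FL}
Let $X$ be a star-shaped domain, $L\subset\Int X$ a Lagrangian torus, and $J$ a compatible almost complex structure on $X$ of contact type. For every $k\ge1$ there is a $J$-holomorphic disk in $X$ with boundary on $L$ whose area lies in $(0,c_k(X)/k]$.
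\end{thm}

\begin{prop}\label{prop_torus}
Let $X$ be a star-shaped domain and $L\subset\Int X$ a Lagrangian torus. Let $V_1,\dots,V_p$ be complex linear hyperplanes disjoint from $L$. Suppose that $\omega(A)\ge\sigma$ for every $A\in H_2(\C^n,L;\Z)$ such that $\omega(A)>0$ and $A\cdot V_i\ge0$ for all $i$. Then $c_k(X)\ge k\sigma$ for every $k$.
\end{prop}
\begin{proof}
The radial projection of $L$ to the unit sphere is disjoint from the $V_i$. So there is a star-shaped domain $X'\subset X$ which contains $L$ in its interior, and which agrees with a small round ball in a conical neighborhood of $\bigcup_iV_i$.

In this neighborhood, the Liouville and Reeb vector fields of $X'$ span the complex line through each point of $\del X'$. Take the standard complex structure there, and rescale it on these lines near $\del X'$ so that it is of contact type. Every $V_i$ remains a complex submanifold. Extend the result to a compatible $J$ of contact type on $X'$.

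The disk given by Theorem \ref{thm_FL} has nonnegative intersection number with each $V_i$. Hence $\sigma\le c_k(X')/k\le c_k(X)/k$.
\end{proof}

We will also use an elementary fact. Let $K$ be a nonempty compact connected proper subset of a plane or a sphere, with connected complement. Then $K$ is the intersection of a decreasing sequence of smooth closed disks which contain $K$ in their interiors. The boundaries of these disks approach $\del K$, and their areas tend to $\area(K)$. If $K$ is not a point, this follows from the Riemann mapping theorem applied to its complement in the sphere. We refer to these disks as \emph{approximating disks} of $K$.

\subsection{Domains of complexity one}

Let $n\ge2$, and let $\xi\in(\Z_{>0})^n$ be a primitive vector. The group
\[
T_\xi:=\{(t_1,\dots,t_n)\in U(1)^n\mid t_1^{\xi_1}\cdots t_n^{\xi_n}=1\}
\]
is an $(n-1)$-torus. Its moment map is the composition $\bar\mu$ of $\mu$ with $\R^n\to\R^n/\R\xi$. Each point of $(\R_{\ge0})^n$ can be written uniquely as $\nu+s\xi$, where $s\ge0$ and $\nu\in\del(\R_{\ge0})^n$. Thus the fibers of $\bar\mu$ are the sets $P_\nu:=\mu^{-1}(\nu+\R_{\ge0}\xi)$.

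Write $\arg z_i=2\pi\theta_i$, and define
\[
p_\nu:P_\nu\to\C,\qquad p_\nu(z):=\sqrt{s/\pi}\;\exp(2\pi\sqrt{-1}\,\xi\cdot\theta)\quad\text{if }\mu(z)=\nu+s\xi .
\]
This map is continuous and proper, and its fibers are the $T_\xi$-orbits. Over $\C\setminus\{0\}$ we have
\begin{equation}\label{eq_lambda}
\lambda_0|_{P_\nu}=\sum_i\nu_i\,d\theta_i+s\,d(\xi\cdot\theta).
\end{equation}
So $p_\nu$ identifies the reduced symplectic form with the standard area form of $\C$.

\begin{defn}
Let $X$ be a $T_\xi$-invariant star-shaped domain, and put $X_\nu:=p_\nu(X\cap P_\nu)$. For a connected component $K$ of $X_\nu$, let $\hat K$ be the union of $K$ and the bounded components of $\C\setminus K$. Set
\[
w(\nu,K):=\begin{cases}\min_i\big(\nu_i+\xi_i\area(\hat K)\big)&(0\in\hat K),\\ \area(\hat K)&(0\notin\hat K),\end{cases}
\]
and let $a_\xi(X):=\sup_{\nu,K}w(\nu,K)$.
\end{defn}

If $\xi=(1,\dots,1)$, then $w(\nu,K)=\area(\hat K)$ in both cases. If in addition $X$ is toric, then $a_\xi(X)$ is the right-hand side of \eqref{eq_toric}.

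\begin{thm}\label{thm_tall}
For every $T_\xi$-invariant star-shaped domain $X\subset\C^n$,
\[
\lim_{k\to\infty}\frac{c_k(X)}k=\inf_{k\ge1}\frac{c_k(X)}k=a_\xi(X).
\]
\end{thm}
\begin{proof}
Fix $\nu$ and a component $K$ of $X_\nu$. Let $D$ be an approximating disk of $\hat K$, of area $s$. If $0\in\hat K$, then $0\in\Int D$, and we put $w_D:=\min_i(\nu_i+s\xi_i)$. Otherwise we take $D$ so close to $\hat K$ that $0\notin D$, and we put $w_D:=s$. In both cases $w_D\ge w(\nu,K)$, and $w_D\to w(\nu,K)$ as $D$ shrinks to $\hat K$.

We first prove $c_k(X)\ge k\,w(\nu,K)$. The set $L:=p_\nu^{-1}(\del D)$ is a Lagrangian torus disjoint from the coordinate hyperplanes. Given $\ep>0$, it lies in the interior of $(1+\ep)X$ when $D$ is close to $\hat K$.

Let $A\in H_2(\C^n,L;\Z)$ have positive area. Suppose that its intersection numbers $m_i=\int_{\del A}d\theta_i$ with the coordinate hyperplanes are nonnegative. Let $l\in\Z$ be the degree of $p_\nu$ on $\del A$, as a map to $\del D$. By \eqref{eq_lambda},
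\[
\omega(A)=\sum_im_i\nu_i+ls .
\]
Moreover $\sum_im_i\xi_i$ is $l$ times the winding number of $\del D$ around $0$. If $0\in\Int D$, it follows that $\omega(A)=\sum_im_i(\nu_i+s\xi_i)\ge w_D$. If $0\notin D$, then all $m_i$ vanish because $\xi_i>0$, and so $\omega(A)=ls\ge w_D$. Proposition \ref{prop_torus} gives $(1+\ep)^2c_k(X)\ge k\,w_D$. Letting $\ep\to0$ proves the lower bound.

Next we prove
\begin{equation}\label{eq_energy}
e(p_\nu^{-1}(K))\le w(\nu,K).
\end{equation}
Any Hamiltonian $h_t$ with compact support in $\C\setminus\{0\}$ lifts to $\C^n$ as follows. Choose $i$ with $\nu_i=0$. In the formula for $p_\nu$, replace $s$ by $\pi|z_i|^2/\xi_i$. This extends $p_\nu$ to a smooth $T_\xi$-invariant map $p$ on $(\C\setminus\{0\})^n$. Put $G_t:=(\kappa\circ\bar\mu)\cdot(h_t\circ p)$, where $\kappa$ is a $[0,1]$-valued cutoff function which equals $1$ near $\bar\mu(P_\nu)$ and has small support. Then $G$ has compact support in $(\C\setminus\{0\})^n$, and $\|G\|\le\|h\|$. Its flow preserves $P_\nu$ and covers the flow of $h$.

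Suppose that $0\notin D$. Then $D$ lies in an open disk in $\C\setminus\{0\}$ of area greater than $2s$. Inside that disk it can be displaced with energy arbitrarily close to $s$. Lifting, we get $e(p_\nu^{-1}(D))\le s$.

Suppose that $0\in\Int D$. Then a Hamiltonian isotopy with compact support in $\C\setminus\{0\}$ takes $D$ to the round disk of area $s$. Its lift takes $p_\nu^{-1}(D)$ into $Z_i(\nu_i+s\xi_i)$ for every $i$.

In both cases $e(p_\nu^{-1}(D))\le w_D$, and \eqref{eq_energy} follows.

Finally, choose a smooth, proper, nonnegative, $T_\xi$-invariant function $H$ with $X=\{H\le1\}$. The map $(\bar\mu,H)$ is involutive with compact fibers. Each of its leaves which meets $X$ is contained in $X$, and hence in some $p_\nu^{-1}(K)$. By \eqref{eq_energy} and Theorem \ref{thm_waist}, $\limsup_kc_k(X)/k\le a_\xi(X)$.
\end{proof}

\subsection{Hopf invariant domains}

A star-shaped domain in $\C^2$ which is invariant under multiplication by $U(1)$ has the form
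\[
X_h:=\{0\}\cup\{z\ne0\mid\pi|z|^2\le h([z])\},\qquad h\in C^\infty(\CP^1,\R_{>0}).
\]
We normalize the Fubini-Study area of $\CP^1$ to be $1$.

\begin{defn}
For a nonempty compact connected set $K\subset\CP^1$, let $A(K)$ be the largest area of a component of $\CP^1\setminus K$, with $A(\CP^1):=0$. Set
\[
w(K):=\min\{\tfrac12,\,1-A(K)\}.
\]
Let $a(h)$ be the supremum of $t\,w(K)$ over all $t>0$ and all components $K$ of $\{h\ge t\}$.
\end{defn}

\begin{thm}\label{thm_hopf}
For every $h\in C^\infty(\CP^1,\R_{>0})$, the limit $c_\infty(X_h)$ exists and equals $a(h)$.
\end{thm}
\begin{proof}
Let $D\subset\CP^1$ be a smooth closed disk. We begin with the observation that
\begin{equation}\label{eq_cone}
e(S)\le t\area(D)\quad\text{for every compact }S\subset\{0<\pi|z|^2\le t,\ [z]\in D\}.
\end{equation}
Indeed, some Hamiltonian $\phi_s$ on $\CP^1$ moves $D$ to the cap $\{|z_1|^2\le\area(D)|z|^2\}$. The Hamiltonian $\pi|z|^2\phi_s([z])$, cut off near $0$ and near infinity, then moves $S$ into $Z_1(t\area(D))$.

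\smallskip
\emph{Upper bound.} Let $r>a(h)$, and choose $2a(h)<t_0<t_1<2r$. The map $\Phi(z)=(\pi|z|^2,h([z]))$ on $\C^2\setminus\{0\}$ is involutive with compact fibers. Let $Z:=X_h\setminus\Int B(t_0)$.

A leaf which meets $Z$ lies in $\del B(t)$ for some $t\ge t_0$, over a component $K$ of $\{h\ge t\}$. Since $t\,w(K)\le a(h)<t/2$, we have $w(K)=1-A(K)$. The complement of the largest component of $\CP^1\setminus K$ is connected, contains $K$, and has area $w(K)$. Applying \eqref{eq_cone} to its approximating disks, we see that the leaf has displacement energy at most $a(h)<r$.

Let $f_1,\dots,f_N$ be given by Lemma \ref{lem_leaves}. Let $g$ be a $[0,1]$-valued function of $|z|^2$ which equals $1$ on $B(t_0)$ and is supported in $B(t_1)$. Let $\kappa:\R_{\ge0}\to[0,1]$ equal $1$ on $[0,t_1/2]$ and be supported in $[0,r]$. Define
\begin{align*}
g_j&:=1-(1-g)\prod_{i>j}(1-f_i)\qquad(0\le j\le N),\\
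g_{N+1}&:=g\cdot\big(1-\kappa(\pi|z_1|^2)\big),\qquad g_{N+2}:=0 .
\end{align*}
Since $g_N=g$, this is a commuting chain from $X_h$ to $\emptyset$. The first $N$ differences are supported in the sets $\supp f_j$. The last two are supported in $Z_1(r)$ and $Z_2(t_1/2)$. So all energies are at most $r$, and Theorem \ref{thm_upper} gives $\limsup_kc_k(X_h)/k\le r$.

\smallskip
\emph{Lower bound.} Let $K$ be a component of $\{h\ge t\}$. We show that $\liminf_kc_k(X_h)/k\ge t\,w(K)$. The function $w$ does not decrease when $K$ is enlarged. So, after passing to a nearby smaller regular value and then lowering $t$ once more, we may assume that $K$ is a connected smooth surface with boundary on which $h>t$. The closures $D_1,\dots,D_N$ of the components of its complement are disjoint smooth disks. If $N=0$, then $B(t)\subset X_h$ and we are done.

Suppose that $A(K)\ge\frac12$, say $\area(D_1)=A(K)$. Let $L\subset\del B(t)$ be the Lagrangian torus over $\del D_1$. It lies in $\Int X_h$. Choose a point on each side of $\del D_1$, and let $V_1,V_2\subset\C^2$ be the corresponding lines.

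Lift the two sides of $\del D_1$ to disks in $\del B(t)$. Their classes $A_1,A_2$ satisfy $A_i\cdot V_j=\delta_{ij}$, so they form a basis of $H_2(\C^2,L;\Z)\cong\Z^2$. Their areas are $tA(K)$ and $t(1-A(K))$. Proposition \ref{prop_torus} gives $c_k(X_h)\ge kt(1-A(K))=kt\,w(K)$.

Suppose that $A(K)<\frac12$. Choose $t'>t$ and disjoint smooth disks $D_j'$ with $D_j\subset\Int D_j'$, such that $h>t'$ on $K$ and $t'\area(D_j')<t/2$. Choose $\ep>0$ with $B(2\ep)\subset X_h$. We take the following functions with values in $[0,1]$:
\begin{itemize}
\item $\psi_j$ on $\CP^1$, equal to $1$ on $D_j$ and supported in $D'_j$;
\item $g_0$, a function of $|z|^2$, equal to $1$ on $B(t)$ and supported in $B(t')$;
\item $\kappa$, a function of $|z|^2$, equal to $0$ on $B(\ep)$ and to $1$ outside $B(2\ep)$.
\end{itemize}
Put $g_j(z):=g_0(z)\prod_{i\le j}\big(1-\kappa(z)\psi_i([z])\big)$. These functions commute, because the $\psi_i$ have disjoint supports and $|z|^2$ commutes with every Hopf invariant function. Moreover
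\[
\supp g_N\subset B(2\ep)\cup\{0<\pi|z|^2\le t',\ [z]\in K\}\subset X_h .
\]
So we have a commuting chain from $B(t)$ to $X_h$. By \eqref{eq_cone}, its energies are less than $t/2=\tau(B(t))$. Theorem \ref{thm_lower} gives $c_k(X_h)\ge(k-N)t/2$, which completes the proof since $w(K)=\frac12$.
\end{proof}

Let $\zeta(h)$ be the supremum of those $t$ for which $\{h\ge t\}$ has a component $K$ with $w(K)=\frac12$. This is the median of $h$, that is, the value at $h$ of the quasi-state on the sphere considered in \cite{EP}.

\begin{cor}
Give $\CP^1$ the round metric of curvature $1$. If $\log h$ is $1$-Lipschitz, then
\[
\lim_{k\to\infty}\frac{c_k(X_h)}k=\frac{\zeta(h)}2 .
\]
\end{cor}
\begin{proof}
Clearly $a(h)\ge\zeta(h)/2$, and levels $t\le\zeta(h)$ contribute at most $\zeta(h)/2$ to $a(h)$. Let $t>t'>\zeta(h)$, let $K$ be a component of $\{h\ge t\}$, and put $\rho:=\log(t/t')$. The $\rho$-neighborhood of $K$ lies in a component $K'$ of $\{h\ge t'\}$. Both $w(K)$ and $w(K')$ are less than $\frac12$.

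Let $\hat K$ and $\hat K'$ be the complements of the largest complementary components of $K$ and $K'$. They have areas $w(K)$ and $w(K')$, and $\hat K'$ contains the $\rho$-neighborhood of $\hat K$. For a cap of radius $\vartheta\le\pi/2$, the logarithm of the area has derivative $\cot(\vartheta/2)\ge1$ with respect to $\vartheta$. The spherical isoperimetric inequality therefore gives $w(K')\ge\exp(\rho)\,w(K)$. Hence $t\,w(K)\le t'w(K')<t'/2$. Letting $t'\to\zeta(h)$, we obtain $a(h)\le\zeta(h)/2$.
\end{proof}

\end{document}
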